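# A one-step rounding proof of the Guruswami–Sandeep theorem on the generalized Tuza conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guruswami and Sandeep proved that the linear program for covering the edges of a $t$-uniform hypergraph by $(t-1)$-sets has integrality gap at most $t/2+2\sqrt{t\ln t}$, and gave an efficient algorithm with this ratio. We give a self-contained proof consisting of one rounding rule and two short checks. It uses no iteration, LP duality, tail bound or case analysis. It also yields the smaller ratio $(t+1+\sqrt{t-1})/2$ and a deterministic algorithm.

## 1. Introduction

Let $H=(V,E)$ be a $t$-uniform hypergraph, with $t\ge2$. A *face* is a $(t-1)$-subset of an edge, and $F$ denotes the set of faces. A *cover* is a set $C\subseteq F$ that contains a face of every edge. A *fractional cover* is a vector $x\in\mathbb R_{\ge0}^F$ with
$$\sum_{f\subset e}x_f\ge1\qquad\text{for every }e\in E,$$
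where the sum is over the $t$ faces of $e$.

Let $\tau$ be the minimum size of a cover, and let $\tau^*$ be the minimum of $\sum_f x_f$ over fractional covers. In the notation of [GS], these are the parameters $\tau(H^{(t-1)})$ and $\tau^*(H^{(t-1)})$ of the blown-up hypergraph. Computing $\tau$ is the *algorithmic hypergraph Turán problem*.

### Previous results

Let $\nu$ be the maximum number of edges no two of which share a face. Generalizing Tuza's conjecture on triangles, Aharoni and Zerbib [AZ] conjectured that $\tau\le\lceil\frac{t+1}2\rceil\nu$. Since $\nu\le\tau^*$, this would imply $\tau\le\lceil\frac{t+1}2\rceil\tau^*$. Krivelevich [K] proved this fractional statement for the triangles of a graph, and it holds for all $3$-uniform hypergraphs [AZ]. For every $t\ge3$ it is known that $\tau\le(t-1)\tau^*$ [GS, BMSSZ].

For large $t$, the best previous bound is the main theorem of Guruswami and Sandeep.

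> **Theorem** ([GS, Theorem 1]). Every $t$-uniform hypergraph satisfies $\tau\le\left(\frac t2+2\sqrt{t\ln t}\right)\tau^*$, and there is an efficient algorithm that approximates the minimum cover within this factor.

Their algorithm is randomized, and its guarantee holds in expectation. I know of no other proof of their theorem. Wang [W] recently settled the other fractional relaxation of the conjecture by proving $\tau^*\le\frac{t+1}2\nu$. That result gives no upper bound on $\tau$.

### What is new

Put
$$c_t=\frac{t+1+\sqrt{t-1}}2 .$$

**Theorem 1.** *For every fractional cover $x$ of a $t$-uniform hypergraph, there is a random cover $C$ such that $\Pr[f\in C]\le c_t\,x_f$ for every face $f$. In particular, $\tau\le c_t\,\tau^*$.*

**Corollary 2.** *A cover of size at most $c_t\,\tau^*$ can be found in deterministic polynomial time, even when $t$ is part of the input.*

Since $1+\sqrt{t-1}\le\sqrt{2t}$, for every $t\ge2$ we have
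$$c_t\le\frac t2+\sqrt{\frac t2}<\frac t2+2\sqrt{t\ln t}.$$
As $\tau^*\le\tau$, these two statements imply both parts of the Guruswami–Sandeep theorem. They also remove the factor $\sqrt{\ln t}$ from its error term, and they improve on the bound $t-1$ for all $t\ge6$. They do not reach the conjectured constant $\lceil\frac{t+1}2\rceil$ for $t\ge3$.

The main contribution is the proof, which relies on no earlier result.

## 2. Proof of Theorem 1

Choose independent uniform signs $\sigma_v\in\{-1,+1\}$ for $v\in V$. Independently, choose one uniform number $u\in[-1,1]$. For $A\subseteq V$ write
$$s(A)=\sum_{v\in A}\sigma_v,\qquad p(A)=\prod_{v\in A}\sigma_v .$$
Let $C$ be the set of faces $f$ such that
$$\bigl(t+1+|s(f)|\bigr)\,x_f\ \ge\ 1+u\,p(f). \tag{1}$$

**$C$ is always a cover.** Let $e$ be an edge. Each face $f=e\setminus\{v\}$ of $e$ satisfies $|s(e)|\le1+|s(f)|$ and $p(f)=p(e)\sigma_v$. If (1) failed for all $t$ faces of $e$, then, using $\sum_{f\subset e}x_f\ge1$, we would get
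$$
t+|s(e)|\ \le\ \sum_{f\subset e}\bigl(t+1+|s(f)|\bigr)x_f\ <\ \sum_{f\subset e}\bigl(1+u\,p(f)\bigr)\ =\ t+u\,p(e)s(e)\ \le\ t+|s(e)|,
$$
a contradiction.

**$C$ is small.** For any fixed signs, the right side of (1) is uniform on $[0,2]$. Moreover, $(\mathbb E|s(f)|)^2\le\mathbb E[s(f)^2]=t-1$. Hence
$$
\Pr[f\in C]\ \le\ \frac{t+1+\mathbb E|s(f)|}{2}\,x_f\ \le\ c_t\,x_f .
$$
Taking $x$ optimal and summing over $f$ gives $\tau\le\mathbb E|C|\le c_t\,\tau^*$. $\qquad\blacksquare$

## 3. The algorithm

The linear program defining $\tau^*$ has $|F|\le t|E|$ variables and $|E|$ covering constraints. Solve it once and output the set $C$ given by (1). This takes polynomial time, always returns a cover, and has expected size at most $c_t\tau^*$. The Guruswami–Sandeep theorem is now proved in full. The rest of this section only removes the randomness.

**Proof of Corollary 2.** The distribution of the signs was used only in the identity $\mathbb E[s(f)^2]=t-1$. For this it suffices that $\mathbb E[\sigma_v\sigma_w]=0$ whenever $v\ne w$, so we can use the standard small sample space (see, for example, [AS]).

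Let $n=|V|$ and $d=\lceil\log_2n\rceil$. Give the vertices distinct labels $a_v\in\mathbb F_2^d$, and put $\sigma_v=(-1)^{\langle a_v,z\rangle}$ for a uniform $z\in\mathbb F_2^d$. For $v\ne w$ we have $a_v+a_w\ne0$, so $\mathbb E[\sigma_v\sigma_w]=0$. There are fewer than $2n$ choices of $z$.

For fixed $z$, the truth value of (1) for a face $f$ changes only at the single value of $u$ where equality holds. These values cut $[-1,1]$ into at most $|F|+1$ intervals, and $C$ is constant on the interior of each.

Compute $C$ for every $z$ and for the midpoint of each of its intervals. This gives a list of fewer than $2n(|F|+1)$ covers, and the random cover belongs to the list with probability $1$. The smallest cover in the list therefore has size at most $\mathbb E|C|\le c_t\tau^*$. $\qquad\blacksquare$

Theorem 1 bounds the probability of each face separately. So the same algorithm is a $c_t$-approximation when faces have nonnegative costs: solve the weighted LP and return the cheapest cover in the list.

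## 4. Sources, and comparison with the original proof

Two ideas are borrowed. Colouring the vertices randomly with two colours and classifying faces by parity, here $p(f)$, is due to Guruswami and Sandeep [GS]. Rounding against correlated thresholds that sum to at most $1$ on every edge goes back to Lovász's theorem on $t$-partite hypergraphs [L], and was developed by Aharoni, Holzman and Krivelevich [AHK].

The new step is the choice of threshold
$$\theta_f=\frac{1+u\,p(f)}{t+1+|s(f)|}.$$
If an edge $e$ has equally many vertices of each sign, then half of its faces have each parity, and the thresholds $(1\pm u)/t$ sum to exactly $1$. In general, the numerators can sum to as much as $t+|s(e)|$. But a face determines, to within $1$, the imbalance $|s(e)|$ of *every* edge containing it. Each face can therefore compensate by enlarging its own denominator, and we pay only for the average imbalance.

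This replaces all four steps of the proof in [GS, Sections 3.2–3.3].

| Step in [GS] | Here |
|---|---|
| Repeatedly round up large variables and re-solve the LP, bounding the cost by induction. | One LP solution is rounded once. |
| Bound the support of the final optimum using the dual LP and complementary slackness. | Not needed. Any feasible $x$ can be rounded. |
| Set aside unbalanced faces, using a tuned cutoff and a Chernoff bound. | There is no cutoff or exceptional set. Only $\mathbb E[s(f)^2]=t-1$ is used. |
| Verify the cover separately for balanced and unbalanced edges. | One chain of inequalities handles every edge. |
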